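# A direct proof of the Rösler–Voit theorem on the multivariate disk convolution

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every real $p>2q-1$, Rösler and Voit constructed a compact commutative hypergroup whose characters are rank-$q$ disk polynomials. Their proof uses the theory of spherical functions for integer $p$ and then Carlson's theorem. We give a short proof that treats each real $p$ directly. The translation operators are adjoint to one another and act triangularly on polynomials, so the orthogonal polynomials are their eigenfunctions.

## 1. The theorem and what is new

Fix an integer $q\ge1$ and a real number $p>2q-1$. Let
$$B=\{x\in M_q(\mathbb C):xx^*\le I\},\qquad A_q=\{t\in\mathbb R^q:\pi/2\ge t_1\ge\dots\ge t_q\ge0\}.$$
Let $m$ be the probability measure on $B$ proportional to $\det(I-ww^*)^{p-2q}dw$. Let $dv$ be normalized Haar measure on $SU(q)$. We realize the cone of [RV] as the set of diagonal matrices
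$$X=\bigl\{[r,z]:=\operatorname{diag}(zr_1,r_2,\dots,r_q)\ :\ 0\le r_1\le\dots\le r_q\le1,\ |z|=1\bigr\}.$$
Write $\sigma(x)$ for the singular values of $x$ in increasing order. Put $\arg\zeta=\zeta/|\zeta|$ and $\arg0=1$. In matrix products, $\cos t$, $\sin t$ and $\tan t$ denote diagonal matrices. The convolution on $X$ is
$$(\delta_{[\cos t,z]}*\delta_{[\cos t',z']})(f)=\int_B\int_{SU(q)}f\bigl([\sigma(S),\,zz'\arg\det S]\bigr)\,dv\,dm(w),\tag{1}$$
where $S=\cos t\;v\,\cos t'-\sin t\;w\,\sin t'$.

We recall the Heckman–Opdam polynomials of type $BC_q$ [HS]. Partitions have at most $q$ parts, and $\nu\le\lambda$ means $\nu_1+\dots+\nu_j\le\lambda_1+\dots+\lambda_j$ for all $j$. Let $O_\lambda(t)$ be the sum of $e^{2i\langle\kappa,t\rangle}$ over the distinct signed permutations $\kappa$ of $\lambda$. For $\beta\ge0$ take the multiplicity $k=(p-q-\beta,\ \frac12+\beta,\ 1)$, whose weight on $A_q$ is
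$$\prod_j(\sin t_j)^{2k_1}(\sin2t_j)^{2k_2}\prod_{i<j}|\sin(t_i-t_j)\sin(t_i+t_j)|^{2k_3}\,dt.\tag{2}$$
The monic Heckman–Opdam polynomial is the unique function $O_\lambda+\sum_{\nu<\lambda}c_\nu O_\nu$ orthogonal to all $O_\nu$ with $\nu<\lambda$. Let $R^\beta_\lambda$ be its multiple with $R_\lambda^\beta(0)=1$. This is the polynomial $R_{2\lambda}(k;t)=F_{BC_q}(2\lambda+\rho(k),k;it)$ of [RV]. For $l\in\mathbb Z$ put
$$\varphi_{\lambda,l}([\cos t,z])=z^l\prod_j\cos^{|l|}t_j\cdot R_\lambda^{|l|}(t).$$

**Theorem** (Rösler–Voit [RV, Theorems 4.2 and 4.4]).

**(a)** *For all $\lambda$, $l$ and all $x,y\in X$,*
$$\varphi_{\lambda,l}(x)\,\varphi_{\lambda,l}(y)=(\delta_x*\delta_y)(\varphi_{\lambda,l}).$$

**(b)** *Formula (1) extends uniquely to a bilinear, weakly continuous convolution of bounded measures. With it, $X$ is a commutative hypergroup with identity $I$ and involution $[r,z]\mapsto[r,\bar z]$, that is, $x\mapsto x^*$. A Haar measure is*
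$$d\omega=\prod_jr_j(1-r_j^2)^{p-q}\prod_{i<j}(r_i^2-r_j^2)^2\,dr\,dz,$$
*where $dz$ is Haar measure on the circle. The dual space consists exactly of the $\varphi_{\lambda,l}$.*

### Earlier work

For $q=1$ these are the classical disk hypergroups [AT, Ka]. The case $l=0$ of (a) is due to Remling and Rösler [RR]. Noncompact analogues are in [R, V].

The only proof of the full theorem that I know is the one in [RV]. For integer $p$ it uses:

- Krämer's classification, to see that $(SU(p+q),SU(p)\times SU(q))$ is a Gelfand pair;
- a Cartan decomposition and the distribution of a corner of a Haar unitary matrix;
- Heckman's description of spherical functions of one-dimensional $K$-type.

It then passes to real $p$ by Carlson's theorem. This requires Macdonald's rationality theorem and growth estimates, which [RV] calls "a bit nasty in detail" and omits.

### What is new

The new contribution is the proof, given in Sections 2–4. It uses none of the ingredients just listed, and integer $p$ plays no special role. Beyond linear algebra and elementary analysis, it needs two textbook facts.

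**(F1)** The image of Lebesgue measure on $M_q(\mathbb C)$ under $\sigma$ is proportional to $\prod_jr_j\prod_{i<j}(r_i^2-r_j^2)^2\,dr$ [Hu].

**(F2)** The Schur polynomials $s_\lambda(\eta)=\det[\eta_j^{\lambda_i+q-i}]/\det[\eta_j^{q-i}]$ form a basis of the symmetric polynomials, unitriangular with respect to the monomial basis and the order $\le$. They are the characters of polynomial representations of $GL_q(\mathbb C)$ that are irreducible under $SU(q)$ [M].

Symmetric polynomials are evaluated on a matrix through its eigenvalues. By (F2) and Schur's lemma,
$$\int_{SU(q)}s_\lambda(avbv^*)\,dv=\frac{s_\lambda(a)\,s_\lambda(b)}{s_\lambda(I)}\qquad(a,b\in M_q(\mathbb C)).\tag{3}$$

The plan is to prove adjointness, prove preservation of degree, and evaluate at one point. Carlen, Geronimo and Loss [CGL] used this plan for the Gegenbauer and Jacobi polynomials; see also [BZ]. In higher rank there are two obstacles. The square roots in the translation operator are noncommuting matrices, and many orthogonal polynomials share the same degree. Lemma 3 removes both with one identity.

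Section 5 is not needed for the theorem. It recovers the group-theoretic results of [RV] by the same argument. It also corrects the range of validity of [RV, Theorem 5.1].

## 2. Lifting to the matrix ball

Call a function on $B$ *invariant* if $f(uxu')=f(x)$ for all $u,u'\in SU(q)$. By the singular value decomposition, the orbit $SU(q)\,x\,SU(q)$ meets $X$ in exactly one point,
$$\operatorname{pr}(x)=[\sigma(x),\arg\det x].$$
The map $\operatorname{pr}$ is continuous, because the phase is discontinuous only where $r_1=0$. We therefore identify $C(X)$ with the continuous invariant functions on $B$.

Let $\mu$ be the probability measure on $B$ proportional to $\det(I-xx^*)^{p-q}dx$, and put $\langle f,g\rangle=\int f\bar g\,d\mu$. The densities of $m$ and $\mu$ are integrable by (F1). Both measures are invariant under left and right multiplication by $U(q)$. Hence, under $\mu$, the phase $\arg\det x$ is uniform and independent of $\sigma(x)$. By (F1), the image of $\mu$ on $X$ is proportional to $\omega$.

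Put $D_x=(I-xx^*)^{1/2}$. For $y\in X$, $x\in B$ and $f\in C(X)$ define
$$T_yf(x)=\iint f(xvy+D_xwD_y)\,dv\,dm(w).$$
The argument of $f$ lies in $B$, because it equals $ZY^*$ for the $q\times2q$ matrices
$$Z=(xv,\ D_xw),\qquad Y=(y^*,\ D_y),\qquad\text{with}\quad ZZ^*\le I,\quad YY^*=I.\tag{4}$$
The function $T_yf(x)$ is jointly continuous in $(x,y)$. It is invariant in $x$, since $D_{uxu'}=uD_xu^{-1}$ and the measures $dv$ and $m$ are invariant.

Let $x=[\cos t,z]$ and $y=[\cos t',z']$. Put $h=\operatorname{diag}(z,1,\dots,1)$ and $h'=\operatorname{diag}(z',1,\dots,1)$. The integrand in (1) is $f(hSh')$, and $hSh'=xvy+D_x(-hwh')D_y$. Therefore
$$(\delta_x*\delta_y)(f)=T_yf(x).$$
Since $D_I=0$, we also have $T_yf(I)=f(y)$.

## 3. Three lemmas

Let $\mathcal P_n$ be the space of invariant polynomials of degree at most $n$ in the entries of $x$ and $\bar x$, with $\mathcal P_{-1}=0$. Put $\Delta_l(x)=(\det x)^l$ and $\Delta_{-l}=\overline{\Delta_l}$ for $l\ge0$. The invariant polynomial
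$$e_{\lambda,l}(x)=\Delta_l(x)\,s_\lambda(xx^*)$$
is homogeneous of degree $2|\lambda|+q|l|$.

The first lemma rests on the classical determinant formula of Berezin and Karpelevich [BK], whose proof we include.

**Lemma 1 (orthogonal polynomials).** *The $e_{\lambda,l}$ of degree at most $n$ span $\mathcal P_n$. If $e_{\lambda,l}$ has degree $n$, there is a polynomial $\Phi_{\lambda,l}$ with*
$$\Phi_{\lambda,l}\in e_{\lambda,l}+\mathcal P_{n-1},\qquad\Phi_{\lambda,l}\perp\mathcal P_{n-1}.$$
*On $X$ it is a nonzero constant times the product of $\Delta_l$ and the monic Heckman–Opdam polynomial with index $\lambda$ and $\beta=|l|$.*

*Proof.* An invariant polynomial is determined by its restriction to the matrices $\operatorname{diag}(\zeta_1,\dots,\zeta_q)$. Invariance under diagonal elements of $SU(q)$ allows only monomials $\zeta^a\bar\zeta^b$ with $a-b=(l,\dots,l)$ for some $l$. Such a monomial is $\Delta_l$ times a monomial in the $|\zeta_j|^2$. The restriction is also symmetric, since every permutation matrix has a scalar multiple in $SU(q)$. The first assertion now follows from (F2).

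In the variables $\eta_j=\cos^2t_j$, the weight (2) is proportional to
$$\prod_j\eta_j^\beta(1-\eta_j)^{p-q}\prod_{i<j}(\eta_i-\eta_j)^2\,d\eta.\tag{5}$$
Let $J_0,J_1,\dots$ be the monic orthogonal polynomials for $s^\beta(1-s)^{p-q}ds$ on $[0,1]$, and set
$$P_\lambda^\beta(\eta)=\frac{\det[J_{\lambda_i+q-i}(\eta_j)]}{\det[\eta_j^{q-i}]}.$$
These symmetric polynomials are pairwise orthogonal for (5). Indeed, the denominators cancel the squared Vandermonde factor, and the numerators are orthogonal for the remaining product measure on $[0,1]^q$. Expanding each row of the numerator in powers gives
$$P^\beta_\lambda=s_\lambda+\sum_{\nu\subsetneq\lambda}c_\nu s_\nu.\tag{6}$$
Since $\cos^2t_j=(e^{2it_j}+2+e^{-2it_j})/4$, it follows that $4^{|\lambda|}P_\lambda^\beta(\cos^2t)$ equals $O_\lambda$ plus a combination of the $O_\nu$ with $\nu<\lambda$. By triangularity, these $O_\nu$ span the same space as the $P^\beta_\nu(\cos^2t)$ with $\nu<\lambda$. So $4^{|\lambda|}P_\lambda^\beta(\cos^2t)$ is the monic Heckman–Opdam polynomial.

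Put $\Phi_{\lambda,l}(x)=\Delta_l(x)P_\lambda^{|l|}(xx^*)$. By (6) it lies in $e_{\lambda,l}+\mathcal P_{n-1}$. Consequently the $\Phi$'s of degree less than $n$ span $\mathcal P_{n-1}$, and it remains to see that the $\Phi$'s are pairwise orthogonal. For different $l$, integrate over $z$. For equal $l$, note that $|\Delta_l|^2d\omega$ gives the weight (5), with $\beta=|l|$ and $\eta_j=r_j^2$. ∎

**Lemma 2 (adjointness).** *For $y\in X$ and $f,g\in C(X)$, we have $\langle T_yf,g\rangle=\langle f,T_{y^*}g\rangle$.*

*Proof.* The substitution $x\mapsto xv^{-1}$ preserves $\mu$, $g$ and $D_x$. Hence
$$\langle T_yf,g\rangle=\iint f(xy+D_xwD_y)\,\overline{g(x)}\,d\mu(x)\,dm(w).$$
Change variables to the $q\times2q$ matrix $Z=(Z_1,Z_2)=(x,D_xw)$. This maps the interior of $B\times B$ bijectively onto $\{ZZ^*<I\}$, with real Jacobian $\det(I-xx^*)^q$. Moreover $I-ZZ^*=D_x(I-ww^*)D_x$. So $\mu\otimes m$ becomes
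$$d\gamma(Z)=\text{const}\cdot\det(I-ZZ^*)^{p-2q}\,dZ,$$
which is invariant under right multiplication by $U(2q)$.

Since $y$ is diagonal, it commutes with $D_y=D_{y^*}$. Thus the Halmos dilation
$$U_y=\begin{pmatrix}y&D_y\\D_y&-y^*\end{pmatrix}$$
is unitary, with inverse $U_{y^*}$. Substituting $Z\mapsto ZU_{y^*}$ gives
$$\langle T_yf,g\rangle=\int f\bigl((ZU_y)_1\bigr)\overline{g(Z_1)}\,d\gamma=\int f(Z_1)\,\overline{g\bigl((ZU_{y^*})_1\bigr)}\,d\gamma=\langle f,T_{y^*}g\rangle.\qquad∎$$

**Lemma 3 (triangularity).** *Let $y\in X$ and let $e=e_{\lambda,l}$ have degree $n$. Then $T_ye\in c\,e+\mathcal P_{n-1}$ for some constant $c$. In particular, $T_y$ preserves every $\mathcal P_n$.*

*Proof.* By complex conjugation we may assume $l\ge0$. Write $e(x)=E(x,x^*)$ with $E(x,\xi)=(\det x)^ls_\lambda(x\xi)$. For four independent matrices $x,\xi,a,b\in M_q(\mathbb C)$ put
$$H(x,\xi,a,b)=\iint E\bigl(xvy+awD_y,\ \ y^*v^*\xi+D_yw^*b\bigr)\,dv\,dm(w).$$
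This is a holomorphic polynomial, homogeneous of degree $n$, and $T_ye(x)=H(x,x^*,D_x,D_x)$. The key identity is
$$H(x,\xi,a,b)=H(x,\xi,I,ab).\tag{7}$$
For unitary $a$ it follows by substituting $w\mapsto a^{-1}w$. It then holds for all $a$, since a holomorphic polynomial $F$ that vanishes on $U(q)$ is zero. (The entire function $h\mapsto F(e^{ih})$ vanishes on the Hermitian matrices, which are a real form of $M_q(\mathbb C)$.)

By (7), the square roots disappear, and $T_ye$ is the polynomial
$$Q(x)=H(x,x^*,I,I-xx^*).$$
For real $\tau\to\infty$, homogeneity and (7) give
$$\tau^{-n}Q(\tau x)=H(x,x^*,I,\tau^{-2}I-xx^*)\ \longrightarrow\ H(x,x^*,I,-xx^*)=H(x,x^*,x,-x^*).$$
So $Q$ has degree at most $n$, and its part of degree $n$ is $H(x,x^*,x,-x^*)$.

To compute this part, substitute $w\mapsto vw$ and write $g=y+wD_y$ and $g'=y^*-D_yw^*$. By (3),
$$\begin{aligned}H(x,x^*,x,-x^*)&=\iint\det(xvg)^l\,s_\lambda(xv\,gg'\,v^*x^*)\,dv\,dm(w)\\&=e(x)\int\frac{(\det g)^l\,s_\lambda(gg')}{s_\lambda(I)}\,dm(w).\end{aligned}$$
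The last integral does not depend on $x$. ∎

## 4. Proof of the theorem

### Part (a)

Let $\Phi=\Phi_{\lambda,l}$ have degree $n$, and let $y\in X$. By Lemmas 1 and 3, there is a constant $c$ with $T_y\Phi-c\Phi\in\mathcal P_{n-1}$. This difference is also orthogonal to $\mathcal P_{n-1}$, because for $g\in\mathcal P_{n-1}$ Lemma 2 gives
$$\langle T_y\Phi-c\Phi,\,g\rangle=\langle\Phi,\,T_{y^*}g-\bar cg\rangle=0.$$
Hence $T_y\Phi=c\Phi$.

Evaluating at $I$ gives $\Phi(y)=c\,\Phi(I)$. Since $y$ is arbitrary and $\Phi\ne0$, we have $\Phi(I)\ne0$. By Lemma 1, $\varphi_{\lambda,l}=\Phi/\Phi(I)$. Thus $c=\varphi_{\lambda,l}(y)$, which is (a).

### Part (b)

We check the hypergroup axioms of [J], as stated in [RV, Definition 4.3]. Below, $\varphi$ denotes any $\varphi_{\lambda,l}$.

*Extension.* Since $T_yf(x)$ is jointly continuous, the formula
$$(\alpha*\alpha')(f)=\iint T_yf(x)\,d\alpha(x)\,d\alpha'(y)$$
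defines a bilinear, weakly continuous extension of (1) that preserves probability measures. It is unique because finitely supported measures are weakly dense.

*Algebraic axioms.* By Lemma 1, the $\varphi$'s span all invariant polynomials. These are dense in $C(X)$: approximate uniformly on $B$ by polynomials and average over $SU(q)\times SU(q)$. A measure $\alpha$ is therefore determined by the numbers $\alpha(\varphi)$. By (a),
$$(\alpha*\alpha')(\varphi)=\alpha(\varphi)\,\alpha'(\varphi),$$
so $*$ is commutative and associative. Since $\varphi(I)=1$, the identity is $\delta_I$. Since $\varphi(x^*)=\overline{\varphi(x)}$, the involution carries $\delta_x*\delta_y$ to $\delta_{y^*}*\delta_{x^*}$.

*Supports.* The measure $dv\,dm$ has full support in the compact set $SU(q)\times B$. Hence
$$\operatorname{supp}(\delta_x*\delta_y)=\{\operatorname{pr}(xvy+D_xwD_y):v\in SU(q),\ w\in B\}.$$
By uniform continuity, this set depends continuously on $(x,y)$ in the Hausdorff metric. That metric induces the Michael topology (see [KS]).

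If $y=x^*$, the choice $v=w=I$ shows that $I$ lies in the support. Conversely, suppose that $I$ lies in the support. In the notation (4), we then have $u:=ZY^*\in SU(q)$ for some $v,w$, and
$$0\le(Z-uY)(Z-uY)^*=ZZ^*-I\le0.$$
So $Z=uY$, and in particular $xv=uy^*$. Applying $\operatorname{pr}$ gives $x=y^*$.

*Haar measure.* By Lemma 2, $\int T_yf\,d\mu=\langle f,T_{y^*}1\rangle=\int f\,d\mu$. Thus $\omega$ is a Haar measure.

*Dual space.* Every $\varphi$ belongs to the dual, by (a) and $\varphi(x^*)=\overline{\varphi(x)}$. Conversely, let $0\ne\psi\in C(X)$ satisfy $T_y\psi=\psi(y)\psi$ for all $y$. By density, some $\varphi$ has $\langle\psi,\varphi\rangle\ne0$. Then
$$\psi(y)\langle\psi,\varphi\rangle=\langle T_y\psi,\varphi\rangle=\langle\psi,T_{y^*}\varphi\rangle=\varphi(y)\langle\psi,\varphi\rangle,$$
so $\psi=\varphi$. This completes the proof of the theorem. ∎

## 5. Two complements

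### 5.1. The Gelfand pair

The facts from which [RV] starts follow from the same argument.

**Corollary** (cf. [RV, Theorems 3.2 and 3.5]). *Let $p>q$ be an integer, $G=SU(p+q)$ and $K=SU(p)\times SU(q)$. Then $G/\!/K\cong X$, the pair $(G,K)$ is a Gelfand pair, and its spherical functions are exactly the $\varphi_{\lambda,l}$. For $p\ge2q$, the double coset convolution is (1).*

*Proof.* Let $c(g)$ be the lower right $q\times q$ block of $g$. We use one more classical fact: if $g$ is Haar distributed in $U(N)$ and $N\ge2q$, then $c(g)$ has density proportional to $\det(I-xx^*)^{N-2q}$ on $B$ (see [R, Lemma 2.1]). For $N>q$, the law of $c(g)$ is the same for $SU(N)$ as for $U(N)$.

Thus $c$ carries the Haar measure of $G$ to $\mu$. Take for $m$ the law of $c$ on $SU(p)$. It is invariant under $U(q)$ on both sides, and it is the earlier $m$ when $p\ge2q$.

The map $\operatorname{pr}\circ c$ is constant on double cosets. It maps onto $X$, as shown by
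$$b_x=\begin{pmatrix}I_{p-q}&0&0\\0&x^*&-D_x\\0&D_x&x\end{pmatrix}\in G\qquad(x\in X).$$
To see that it separates double cosets, it suffices to consider $g,g'$ whose last $q$ rows are $(C,x)$ and $(C',x)$. Then $CC^*=C'C'^*$, so $C'=Cu$ with $u\in U(p)$. Since $C$ has a nonzero kernel, we may take $\det u=1$. Now $g'$ and $g\operatorname{diag}(u,I)$ have the same last $q$ rows, so they differ by a left factor in $SU(p)\times\{I\}$.

Block multiplication gives
$$\int_Kf\bigl(c(b_xkb_y)\bigr)\,dk=T_yf(x).$$
Lemma 2 holds here by invariance of the Haar measure of $G$, because $c(b_y^{-1})=y^*$. Lemma 1 does not involve $m$, and Lemma 3 uses only its unitary invariance. So the proofs of (a), of commutativity and of the description of the dual apply unchanged. ∎

### 5.2. Real exponents

For $t,t'\in A_q$ with $t_1,t_1'<\pi/2$, put $N=v^{-1}\tan t\;w\,\tan t'$. Then
$$\det S=\det(\cos t)\det(\cos t')\det(I-N).$$
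Theorem 5.1 in the arXiv version of [RV] asserts, for all such $t,t'$ and all real $\beta\ge0$, that
$$R^\beta_\lambda(t)R_\lambda^\beta(t')=\iint R_\lambda^\beta\bigl(\arccos\sigma(S)\bigr)\operatorname{Re}\bigl[\det(I-N)^\beta\bigr]\,dv\,dm(w).\tag{8}$$
This assertion needs a restriction. We read $\det(I-N)^\beta$ as the product of the principal powers of the eigenvalues of $I-N$. For $q=1$ this is the branch used in [RV, Example 5.2].

**Proposition.** *Formula (8) holds if $\beta$ is an integer or if $t_1+t_1'\le\pi/2$. For $q=1$ and $\lambda=0$, it fails in every other case.*

*Proof.* For integer $\beta$, formula (8) is part (a) of the theorem with $l=\beta$ and $z=z'=1$.

For real $\beta\ge0$, write $P=P_\lambda^\beta$ and consider
$$P(\cos^2t)P(\cos^2t')-P(I)\iint P(SS^*)\exp\Bigl(-\beta\sum_{j\ge1}\frac{\operatorname{tr}N^j}{j}\Bigr)dv\,dm(w).$$
This function is real analytic on the convex set $\|t\|_\infty+\|t'\|_\infty<\pi/2$ in $\mathbb R^{2q}$, where $\|N\|\le\tan\|t\|_\infty\tan\|t'\|_\infty<1$. For integer $\beta$ it vanishes on a nonempty open subset, hence identically.

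Each of its Taylor coefficients at the origin is rational in $\beta$, with no pole on $[0,\infty)$. This is because the coefficients of the one-variable Jacobi polynomials $J_n$ have that property, and $N=0$ at the origin. So the function vanishes for every $\beta\ge0$. In particular $P(I)\ne0$. Dividing by $P(I)^2$ and taking real parts gives (8) for $t_1+t_1'<\pi/2$. The boundary case follows by continuity.

Now let $q=1$, $\lambda=0$, $\beta\notin\mathbb Z$ and $t+t'>\pi/2$, so that $\varrho=\tan t\tan t'>1$. The left side of (8) is $1$. The right side is $\int h(\varrho|w|)\,dm(w)$, where
$$h(s)=\frac1{2\pi}\int_{-\pi}^{\pi}(1+se^{i\theta})^\beta\,d\theta.$$
The function $h$ is continuous, and $h=1$ on $[0,1]$ by the mean value property. For $s>1$, applying $s\,\partial_s=-i\,\partial_\theta$ to the integrand gives
$$s\,h'(s)=\frac{\sin\pi\beta}{\pi}\,(s-1)^\beta.$$
So $h-1$ is nonzero and of constant sign on $(1,\infty)$, and the right side of (8) is not $1$. ∎

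The appeal to Carlson's theorem in the proof of [RV, Theorem 5.1] breaks down because the argument of $\det S$ can reach $\pm\pi$, whereas Carlson's theorem needs exponential type less than $\pi$. This does not affect the main theorem.

## References

[AT] H. Annabi, K. Trimèche, Convolution généralisée sur le disque unité, *C. R. Acad. Sci. Paris* 278 (1974), 21–24.

[BK] F. A. Berezin, F. I. Karpelevich, Zonal spherical functions and Laplace operators on some symmetric spaces, *Dokl. Akad. Nauk SSSR* 118 (1958), 9–12.

[BZ] D. Bakry, O. Zribi, Hypergroup properties for the deltoid model, arXiv:1503.07120.

[CGL] E. A. Carlen, J. S. Geronimo, M. Loss, On the Markov sequence problem for Jacobi polynomials, *Adv. Math.* 226 (2011); arXiv:0805.1046.

[HS] G. Heckman, H. Schlichtkrull, *Harmonic Analysis and Special Functions on Symmetric Spaces*, Academic Press, 1994.

[Hu] L. K. Hua, *Harmonic Analysis of Functions of Several Complex Variables in the Classical Domains*, Amer. Math. Soc., 1963.

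[J] R. I. Jewett, Spaces with an abstract convolution of measures, *Adv. Math.* 18 (1975), 1–101.

[Ka] Y. Kanjin, A convolution measure algebra on the unit disc, *Tôhoku Math. J.* 28 (1976), 105–115.

[KS] T. H. Koornwinder, A. L. Schwartz, Product formulas and associated hypergroups for orthogonal polynomials on the simplex and on a parabolic biangle, *Constr. Approx.* 13 (1997), 537–567.

[M] I. G. Macdonald, *Symmetric Functions and Hall Polynomials*, 2nd ed., Oxford Univ. Press, 1995.

[R] M. Rösler, Positive convolution structure for a class of Heckman–Opdam hypergeometric functions of type BC, *J. Funct. Anal.* 258 (2010); arXiv:0907.2447.

[RR] H. Remling, M. Rösler, Convolution algebras for Heckman–Opdam polynomials derived from compact Grassmannians, *J. Approx. Theory* 197 (2015), 30–48.

[RV] M. Rösler, M. Voit, A multivariate version of the disk convolution, *J. Math. Anal. Appl.* 435 (2016); arXiv:1504.03868. Theorem numbers refer to the arXiv version.

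[V] M. Voit, Product formulas for a two-parameter family of Heckman–Opdam hypergeometric functions of type BC, *J. Lie Theory* 25 (2015), 9–36.
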